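\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tJ}{\tilde J}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cone}{Cone}
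\DeclareMathOperator{\hCone}{hCone}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Weighted limits in the localization of a homotopical category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rovelli showed that homotopy weighted limits in a category enriched over Kan complexes are weighted limits in its homotopy coherent nerve. In that theorem the weak equivalences are the ones determined by the enrichment. We allow an arbitrary class of weak equivalences, and compare homotopy weighted limits with weighted limits in the localization. The comparison is made for one diagram at a time, with no fibrations and no completeness assumption. We prove that it holds in every homotopical category if and only if the weight is compact with respect to sequential colimits. It holds for every weight when zigzags have bounded length, which includes the case of Kan-categories. Both results come from a formula for the space of derived weighted cones that is valid without any hypothesis.
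\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An $(\infty,1)$-category is often given as the localization $\gamma\colon C\to LC$ of a category $C$ at a class $\cW$ of weak equivalences. A homotopy limit is then specified by means of diagrams in $C$ and their pointwise weak equivalences, whereas a limit in $LC$ is specified by means of coherent cones. The purpose of this paper is to determine for which weights, and for which pairs $(C,\cW)$, the two agree.

\subsection*{Weighted limits in Kan-categories}
Let $\cQ$ be a category enriched over Kan complexes. Rovelli \cite[Theorem C]{Rov} proved that if a diagram in $\cQ$ has a homotopy limit weighted by $W$, then this object is the weighted limit of the corresponding diagram in the quasi-category $\mathfrak N[\cQ]$. The unweighted case is due to Riehl--Verity \cite{RV}. The converse, and the extension to $(\infty,n)$-categories, were obtained by Moser--Rasekh--Rovelli \cite{MRR}.

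These theorems concern a single diagram and do not ask for any other limit to exist. They do require that the enrichment already gives the correct mapping spaces, so that nothing is left to invert. When there are further weak equivalences, the comparison is known in the presence of a class of fibrations along which suitable limits exist; see Cisinski \cite[\S\S7.5--7.9]{Cis} and Lenz \cite{Len}. Homotopy limits without fibrations are studied in \cite{DHKS,RG}.

\subsection*{Homotopy weighted limits in a homotopical category}
Let $C$ be a quasi-category, such as an ordinary category or $\mathfrak N[\cQ]$, and let $\cW$ be any class of weak equivalences. For a diagram $e\colon P\to C$, the \emph{derived limit} of $e$ is an object representing
\[c\longmapsto\Map_{L(C^P)}(\Delta c,e),\]
where $L(C^P)$ is the localization of the diagram category at the pointwise weak equivalences, and $\Delta c$ is the constant diagram.

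Following \cite{Rov}, we encode a weight $W\colon J\to\cS$ by a left fibration $p\colon\tJ\to J$. The role of a cofibrant replacement of $W$ is played by a \emph{resolution}, that is, a poset $P$ with an initial map $P\to\tJ$. A diagram $d\colon J\to C$ restricts to a diagram $d_P$ on each resolution. We say that $\holim^Wd$ \emph{exists uniformly} if all the diagrams $d_P$ have derived limits, and the maps between them induced by maps of resolutions are equivalences. This is the classical situation of a homotopy limit that is invariant under cofinal changes of shape. More generally, $\holim^Wd$ is an object representing the space of \emph{derived weighted cones}
\[\hCone^W(c,d):=\colim_{P}\ \Map_{L(C^P)}(\Delta c,d_P).\]
For a Kan-category with its own weak equivalences, both notions reduce to that of \cite{Rov}.

\subsection*{The comparison}
We call $W$ \emph{sequentially compact} if $\Map(W,-)\colon\Fun(J,\cS)\to\cS$ preserves colimits of sequences. Our main result, proved in Section~\ref{sec:comparison}, is the following.

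\begin{thmA}
The following are equivalent for a weight $W\colon J\to\cS$.
\begin{enumerate}
\item The weight $W$ is sequentially compact.
\item For every $(C,\cW)$ and every $d\colon J\to C$, the object $\holim^Wd$ exists if and only if $\lim^W\gamma d$ exists in $LC$, and then
\[\gamma(\holim^Wd)\simeq\lim{}^W\gamma d.\]
\item For every $(C,\cW)$ and every $d\colon J\to C$ such that $\holim^Wd$ exists uniformly, $\lim^W\gamma d$ exists.
\end{enumerate}
If $J$ is an ordinary category, it is equivalent to require \textup{(2)} or \textup{(3)} only for ordinary categories $C$ whose weak equivalences satisfy two-out-of-six.
\end{thmA}

Retracts of finite weights are sequentially compact, and among countable weights they are the only ones. In general the class is strictly larger (Example~\ref{ex:exotic}). For finite weights only finite diagrams are needed, as we show in Corollary~\ref{cor:finite}.

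\begin{thmB}
Let $W$ be a finite weight. For every $(C,\cW)$ and every $d\colon J\to C$, the space of weighted cones from $\gamma c$ to $\gamma d$ in $LC$ is the colimit of the spaces $\Map_{L(C^P)}(\Delta c,d_P)$ over the finite resolutions $P$ of $W$.
\end{thmB}

We can also fix $(C,\cW)$ and let the weight vary. Let $z_n(c,y)$ be the classifying space of the quasi-category of zigzags from $c$ to $y$ with $n$ backward arrows. We say that $(C,\cW)$ is \emph{bounded at $c$} if $z_n(c,-)\to\Map_{LC}(\gamma c,\gamma-)$ has a natural section for some $n$. This holds with $n=0$ in the setting of \cite{Rov}, and with $n=1$ under a calculus of right fractions. The next result appears as Theorem~\ref{thm:bounded}.

\begin{thmC}
If $(C,\cW)$ is bounded at $c$, then derived weighted cones with summit $c$ agree with weighted cones in $LC$, for every weight and every diagram. The converse holds if $C$ is small. In particular, if $(C,\cW)$ is bounded at every object, then the conclusion of Theorem A\textup{(2)} holds in $C$ for all weights.
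\end{thmC}

All three theorems rest on the following formula, which appears as Theorem~\ref{thm:formula}. It shows that the only obstruction to the comparison is the exchange of the weighted limit with one sequential colimit.

\begin{thmD}
For every $(C,\cW)$, $W$, $d$ and $c$, the comparison map from derived weighted cones to weighted cones in $LC$ is equivalent to the canonical map
\[\colim_n\ \Map\big(W,z_n(c,d-)\big)\longrightarrow\Map\big(W,\colim_n z_n(c,d-)\big).\]
\end{thmD}

The proof has two ingredients. The first is a variant of the hammock description of mapping spaces, due to Dwyer--Kan \cite{DK} and extended to $\infty$-categories in \cite{MG,AC}; we give a direct proof of the version we need. The second is an argument in the spirit of Jardine's cocycle categories \cite{Jar}. We use the results of \cite{Rov,MRR} to pass from a Kan-category to its nerve and do not reprove them. We do not treat $(\infty,n)$-categories for $n>1$.

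\section{The space of derived weighted cones}

In this section we define derived weighted cones and discuss the class of weights that appears in Theorem A.

We identify a category with its nerve, and write $|K|$ for the homotopy type of a simplicial set $K$. Indexing shapes, weights and posets are small. The ambient quasi-category may be large, and $\cS$ denotes the quasi-category of spaces in a universe containing it.

\subsection{Weights and their resolutions}
Let $X$ be a quasi-category and write $h^x=\Map_X(x,-)$. For a map of simplicial sets $K\to X$, let $\St(K)\colon X\to\cS$ be the functor classified by a covariant fibrant replacement of $K$. We use the following standard facts; see \cite[\S\S2.1--2.2, 4.1]{HTT} and \cite[\S4.4]{Cis} for the first three, and \cite[\S III.4]{GJ} for the last.
\begin{enumerate}
\item[(S1)] We have $\Map(\St K,G)\simeq\lim_KG$ for $G\colon X\to\cS$, and $\St(K)(x)\simeq|K\times_XX^{/x}|$, where $X^{/x}$ is the fat slice.
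\item[(S2)] If $K\to X$ is a cocartesian fibration, then $\St(K)(x)\simeq|K_x|$. In particular, for a cocartesian fibration over a Kan complex, the spaces $|K_x|$ are the homotopy fibers of $|K|\to|X|$.
\item[(S3)] The map $K\to X$ is \emph{initial}, meaning that restriction along it does not change limits, if and only if $\St(K)$ is terminal. Left adjoints are initial.
\item[(S4)] Every map $S^{m-1}\to|K|$ is represented by a map $\Sd^k\partial\Delta[m]\to K$ for some $k$. If it is null-homotopic, the representative extends to $\Sd^k\Delta[m]$ after increasing $k$. For $k\geq1$ these subdivisions are finite posets.
\end{enumerate}

Let $J$ be a small quasi-category. There is no loss in this, as diagrams and weights on a simplicial set extend along inner anodyne maps. A \emph{weight} is a functor $W\colon J\to\cS$ with small values, and $p\colon\tJ\to J$ denotes the corresponding left fibration. A weight is \emph{finite} if it lies in the closure of the functors $h^j$ under finite colimits.

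For a diagram $e\colon J\to A$ in a quasi-category, the weighted limit $\lim^We$ is the limit of $ep$ \cite[Theorem D]{Rov}. So it represents the functor
\[\Cone^W(a,e):=\Map\big(W,\Map_A(a,e-)\big)\simeq\Map_{A^{\tJ}}(\Delta a,ep).\]

\begin{defn}
A \emph{resolution} of $W$ is a poset $P$ with an initial map $P\to\tJ$. A morphism of resolutions is a monotone map over $\tJ$. We write $\cR$ for the category of resolutions, and $\cR^{\mathrm{fin}}$ for the full subcategory of finite ones.
\end{defn}

For a map $Y\to\tJ$, let $\cR_{/Y}$ be the category of resolutions equipped with a lift to $Y$, and similarly for $\cR^{\mathrm{fin}}_{/Y}$. The proof of the following is postponed to the appendix.

\begin{prop}\label{prop:ample}
Let $Y\to\tJ$ be a possibly large cocartesian fibration with weakly contractible fibers. Then $\cR_{/Y}$ is weakly contractible. If $W$ is finite, so is $\cR^{\mathrm{fin}}_{/Y}$. In particular, taking $Y=\tJ$, the same holds for $\cR$ and for $\cR^{\mathrm{fin}}$.
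\end{prop}

\subsection{Homotopy weighted limits}
Let $C$ be a quasi-category, and let $\cW$ be a class of edges that contains the equivalences and is stable under equivalence of arrows. We assume nothing else. Let $\gamma\colon C\to LC$ be the localization, for which we fix a strictly functorial model. Restriction along $\gamma$ identifies $\Fun(LC,\cS)$ with the full subcategory of functors $C\to\cS$ that invert $\cW$. Diagram categories $C^K$ carry the pointwise weak equivalences.

\begin{defn}
Let $d\colon J\to C$ be a diagram, and write $d_P$ for its restriction to a resolution $P$. The space of \emph{derived weighted cones} with summit $c$ is
\[\hCone^W(c,d):=\colim_{P\in\cR^{\op}}\Map_{L(C^P)}(\Delta c,d_P).\]
It defines a functor $(LC)^{\op}\to\cS$. A \emph{homotopy weighted limit} $\holim^Wd$ is an object of $C$ whose image in $LC$ represents this functor. It \emph{exists uniformly} if each functor $\Map_{L(C^P)}(\Delta-,d_P)$ is representable, and each morphism of resolutions induces an equivalence between these functors.
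\end{defn}

Since $\cR$ is weakly contractible, uniform existence implies existence, and $\holim^Wd$ is then the derived limit of any $d_P$.

For every resolution $P$ we have $\Cone^W(\gamma c,\gamma d)\simeq\Map_{(LC)^P}(\Delta\gamma c,\gamma d_P)$. So the functors $L(C^P)\to(LC)^P$ induce a \emph{comparison map}
\[\chi\colon\hCone^W(c,d)\longrightarrow\Cone^W(\gamma c,\gamma d),\]
natural in $c\in LC$.

\begin{rmk}
Suppose that $C=\mathfrak N[\cQ]$ and that $\cW$ consists of the equivalences. Then every term of the colimit is $\Cone^W(c,d)$. By \cite[Theorem C]{Rov} and its converse in \cite{MRR}, we recover the homotopy weighted limits of the Kan-category $\cQ$.
\end{rmk}

Resolutions cannot be left out of the definition, even for finite weights.

\begin{ex}
Let $C$ be a finite poset with $|C|\simeq S^2$, and let $\cW$ consist of all maps. Let $J$ be the parallel pair, with the constant weight. Then $C^J=C^{[1]}$, so $\Delta\colon LC\to L(C^J)$ is an equivalence, and every object $y$ is the derived limit of $\Delta y$. However, $\Delta\gamma y$ has no limit in $LC\simeq S^2$. Indeed, all mapping spaces are equivalent to $\Omega S^2$ and so are connected, while the space of cones is the free loop space of $\Omega S^2$, which is not.
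\end{ex}

\subsection{Sequentially compact weights}
A weight $W$ is \emph{sequentially compact} if the map
\[\colim_n\Map(W,F_n)\to\Map(W,\colim_nF_n)\]
is an equivalence for every sequence $F_0\to F_1\to\cdots$ in $\Fun(J,\cS)$. It is enough to test this on functors with small values. Indeed, any sequence is a colimit of such sequences over a poset whose small subsets have upper bounds, and $\Map(W,-)$ preserves these colimits.

Retracts of finite weights are compact, hence sequentially compact. Conversely, suppose that $W$ is the colimit of a sequence of finite weights, as is the case if $J$ and $\tJ$ are countable. If $W$ is sequentially compact, its identity factors through a term of the sequence, so $W$ is a retract of a finite weight. Thus the weights for finite limits are sequentially compact. Those for countable products, for towers, and for fixed points of a nontrivial finite group are not.

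\begin{ex}\label{ex:exotic}
A sequentially compact weight need not be compact. Let $A$ be a finite acyclic complex that is not contractible. Let $J$ have as objects $\bot$ and the countable ordinals. Put $\Map(\bot,\alpha)=A$, and $\Map(\beta,\alpha)=\ast$ for $\beta\geq\alpha$. There are no other maps apart from $\id_\bot$, and composition is given by the identity of $A$. For $F\colon J\to\cS$ we have
\[\lim\nolimits_JF\simeq F(\bot)\times_{\lim_\alpha F(\alpha)^A}\lim\nolimits_\alpha F(\alpha).\]
Since $\Sigma A$ is contractible, $F(\alpha)\to F(\alpha)^A$ is an inclusion of components. Hence $\lim_JF$ is the union of the components of $F(\bot)$ for which all the induced maps $A\to F(\alpha)$ are null-homotopic.

Consider a sequence $(F_n)$ and a point of some $F_n(\bot)$ that satisfies this condition in the colimit. As $A$ is finite, for each $\alpha$ there is a least stage $n(\alpha)$ at which $A\to F_{n(\alpha)}(\alpha)$ is null. The function $n\colon\omega_1\to\omega$ is monotone, hence bounded. So the constant weight on $J$ is sequentially compact.

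On the other hand, let $K_\beta$ be obtained from $h^\bot$ by collapsing its values at all $\alpha\leq\beta$ to a point. The filtered colimit of the $K_\beta$ is terminal, but $\lim_JK_\beta=\varnothing$ for every $\beta$.
\end{ex}

\section{A formula for derived weighted cones}

The aim of this section is to prove Theorem D. We first express derived cones as sections of a sequence of cocartesian fibrations. We then compute the colimit of these spaces of sections over all resolutions.

\subsection{Zigzags}
Fix an object $c$ of $C$. Let $I_n$ be the poset
\[0\to1\leftarrow2\to3\leftarrow\cdots\leftarrow2n\to2n+1.\]
Let $Z_n=Z_n(c)$ be the full subcategory of $\{c\}\times_C\Fun(I_n,C)$ on the zigzags starting at $c$ whose backward arrows lie in $\cW$. Note that morphisms of zigzags are not required to be weak equivalences. The end point projection $Z_n\to C$ has the form $A\times_CC^{\Delta[1]}\to C$, so it is a cocartesian fibration. Appending two identities gives maps $Z_n\to Z_{n+1}$ over $C$. Put
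\[z_n=z_n(c,-):=\St(Z_n)\in\Fun(C,\cS),\qquad z_\infty:=\colim_nz_n.\]
Thus $z_0\simeq h^c$, and $z_n(y)$ is the classifying space of the fiber of $Z_n$ over $y$.

For a sequence $G=(G_0\to G_1\to\cdots)$ in $\Fun(C,\cS)$ and a functor $e\colon K\to C$ from a possibly large quasi-category, put
\[\Phi_G(K,e):=\colim_n\lim\nolimits_KG_ne.\]
Call $G$ \emph{local} if every pointwise weak equivalence $e\to e'$ induces an equivalence $\Phi_G(K,e)\to\Phi_G(K,e')$. For instance, the constant sequence at a functor that inverts $\cW$ is local.

\begin{lem}\label{lem:zigzag}
\begin{enumerate}
\item The sequence $z=(z_n)_n$ is local.
\item If $G$ is local, the restriction $\Phi_G(Z_{m+1})\to\Phi_G(Z_m)$ is an equivalence for every $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\alpha\colon K\times\Delta[1]\to C$ be a pointwise weak equivalence from $e$ to $e'$. Let $E_n=Z_n\times_C(K\times\Delta[1])$, and let $E_n^0,E_n^1\subset E_n$ be the parts over the two ends. All three are cocartesian fibrations over $K$, and $E_n^1\subset E_n$ is fiberwise reflective. By (S2), applying $\St$ over $K$ to the inclusion $E_n^0\subset E_n$ gives the map $z_ne\to z_ne'$, naturally in $n$.

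Define a homotopy $H\colon E_n\times\Delta[1]\to E_{n+1}$ over $K$ as follows. Given a zigzag lying over $(k,t)$ and a parameter $s$, append to the zigzag the two arrows
\[\alpha(k,t)\longleftarrow\alpha(k,\min(s,t))\xrightarrow{\ \id\ }\alpha(k,\min(s,t)),\]
and regard the result as lying over $(k,\min(s,t))$. This formula makes sense on simplices because $\min$ is monotone. The new backward arrow is an identity or a component of $\alpha$, so it lies in $\cW$.

At $s=1$ the homotopy is the transition map, at $s=0$ it lands in $E^0_{n+1}$, and on $E_n^0$ it is constant. It therefore provides a diagonal filler for the square from $z_ne\to z_ne'$ to $z_{n+1}e\to z_{n+1}e'$. The fillers persist after applying $\lim_K$. So each transition map in the resulting sequence of arrows factors through an invertible arrow, and the colimit is an equivalence.

(2) Let $Z'$ be the quasi-category of zigzags in $Z_m$ followed by one more backward arrow in $\cW$. Let $e\colon Z_m\to C$ and $e'\colon Z'\to C$ be the end point projections. The transition map factors over $C$ as
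\[Z_m\xrightarrow{\ i\ }Z'\xrightarrow{\ j\ }Z_{m+1},\]
where each map appends an identity. The functor $j$ is left adjoint to deleting the last arrow. So it is initial, and $\Phi_G(Z_{m+1})\simeq\Phi_G(Z',e')$.

The functor $r\colon Z'\to Z_m$ that deletes the last arrow is left adjoint to $i$, and $ri=\id$. The last arrow is a pointwise weak equivalence $e'\to er$ that restricts to the identity along $i$. Hence restriction along $i$ factors as
\[\Phi_G(Z',e')\to\Phi_G(Z',er)\to\Phi_G(Z_m,e).\]
The first map is an equivalence because $G$ is local. The second is left inverse to restriction along the initial functor $r$, so it is an equivalence too.
\end{proof}

\begin{prop}\label{prop:hammock}
There is an equivalence $z_\infty\simeq\Map_{LC}(\gamma c,\gamma-)$, natural in $(C,\cW,c)$. If $\cW$ consists of the equivalences, then all the maps $z_n\to z_{n+1}$ are equivalences.
\end{prop}

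\begin{proof}
By Lemma~\ref{lem:zigzag}(1) for $K=\Delta[0]$, the functor $z_\infty$ inverts $\cW$. If $G$ is any functor inverting $\cW$, then Lemma~\ref{lem:zigzag}(2) and (S1) give $\Map(z_m,G)\simeq G(c)$ for all $m$, and hence $\Map(z_\infty,G)\simeq G(c)$. When $\cW$ consists of the equivalences, this applies to every $G$ and proves the second claim.

In general, let $z'_n$ be the functors associated with $(LC,\gamma c)$ and the class of equivalences. We have natural maps
\[z_\infty\longrightarrow z'_\infty\gamma\xleftarrow{\ \simeq\ }z'_0\gamma\simeq\Map_{LC}(\gamma c,\gamma-).\]
The two ends both corepresent evaluation at $c$ among the functors inverting $\cW$, and the maps preserve the identity of $c$. So the first map is an equivalence.
\end{proof}

A zigzag in $C^K$ from $\Delta c$ to $e$ is the same thing as a lift of $e\colon K\to C$ to $Z_n(c)$. Applying the proposition to $C^K$, we obtain the following.

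\begin{cor}\label{cor:sections}
For every simplicial set $K$ and every $e\colon K\to C$ there is an equivalence
\[\Map_{L(C^K)}(\Delta c,e)\simeq\colim_n\big|\Fun_{/C}(K,Z_n(c))\big|,\]
natural in $(C,\cW,c)$ and in the object $K$ over $C$.
\end{cor}

\subsection{Sections over resolutions}
Fix a weight $W$ and a diagram $d\colon J\to C$, and regard $\tJ$ and its resolutions as objects over $C$. In this subsection $\cR'$ denotes either $\cR$ or, if $W$ is finite, $\cR^{\mathrm{fin}}$.

\begin{prop}\label{prop:cocycle}
Let $E\to C$ be a cocartesian fibration, and let $q\colon E\to\bar E$ be a covariant fibrant replacement over $C$. Then the map
\[\colim_{P\in\cR'^{\op}}\big|\Fun_{/C}(P,E)\big|\longrightarrow\colim_{P\in\cR'^{\op}}\Fun_{/C}(P,\bar E)\simeq\Fun_{/C}(\tJ,\bar E)\simeq\Map(W,\St(E)d)\]
is an equivalence.
\end{prop}

\begin{proof}
The first displayed equivalence holds because resolutions are initial and $\cR'$ is weakly contractible. Replacing $E$ by an equivalent cocartesian fibration, we may assume that $q$ is a categorical fibration. Every edge of $\bar E$ is cocartesian over $C$, so $q$ is then a cocartesian fibration, by \cite[Proposition 2.4.1.3]{HTT}. Over each object $y$, the map $E_y\to\bar E_y$ is a weak homotopy equivalence onto a Kan complex. By (S2), the fibers of $q$ are weakly contractible.

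Fix a lift $s\colon\tJ\to\bar E$, and let $Y\to\tJ$ be the pullback of $q$ along $s$. For each resolution $P$, the map $\Fun_{/C}(P,E)\to\Fun_{/C}(P,\bar E)$ is a cocartesian fibration over a Kan complex. Its fiber over the restriction of $s$ is $\Fun_{/\tJ}(P,Y)$. Colimits of spaces are stable under pullback, so the homotopy fiber over $s$ of the map in the statement is
\[\colim_{P}\big|\Fun_{/\tJ}(P,Y)\big|\simeq\colim_{[m]\in\Delta^{\op}}\ \colim_P\ \Hom_{/\tJ}(P,Y_m)\simeq\colim_{[m]\in\Delta^{\op}}\big|\cR'_{/Y_m}\big|,\]
where $Y_m=\tJ\times_{\tJ^{\Delta[m]}}Y^{\Delta[m]}$. The map $Y_m\to\tJ$ is a cocartesian fibration whose fibers $\Fun(\Delta[m],Y_x)$ are weakly contractible. By Proposition~\ref{prop:ample}, every term of the last colimit is contractible. Hence so is the homotopy fiber.
\end{proof}

We can now prove Theorem D.

\begin{thm}\label{thm:formula}
There is an equivalence
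\[\colim_{P\in\cR'^{\op}}\Map_{L(C^P)}(\Delta c,d_P)\simeq\colim_n\Map(W,z_nd).\]
Under this equivalence, the comparison map to $\Cone^W(\gamma c,\gamma d)$ is the canonical map
\[\colim_n\Map(W,z_nd)\to\Map(W,z_\infty d).\]
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:sections} to each $P$ and exchange the two colimits. The left-hand side becomes
\[\colim_n\ \colim_P\ \big|\Fun_{/C}(P,Z_n)\big|.\]
Choose covariant fibrant replacements functorially. Proposition~\ref{prop:cocycle} then identifies the inner colimit with $\Map(W,z_nd)$, naturally in $n$.

These identifications are also natural with respect to $\gamma\colon C\to LC$, where $LC$ carries the class of equivalences. So the comparison map is
\[\colim_n\Map(W,z_nd)\to\colim_n\Map(W,z'_n\gamma d),\]
with $z'_n$ as in the proof of Proposition~\ref{prop:hammock}. By that proposition, the sequence $(z'_n\gamma)_n$ is constant with value $z_\infty$, and the claim follows.
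\end{proof}

\section{Comparison of weighted limits}\label{sec:comparison}

We now use the formula to prove Theorems A, B and C. We treat in turn the case of an arbitrary class of weak equivalences, the case of an arbitrary weight, and the necessity of sequential compactness.

\subsection{Arbitrary weak equivalences}

\begin{thm}\label{thm:positive}
Let $W$ be sequentially compact. Then $\chi$ is an equivalence for every $(C,\cW)$, $d$ and $c$. Hence $\holim^Wd$ exists if and only if $\lim^W\gamma d$ exists, and in this case they agree.
\end{thm}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:formula}. The second follows because $\chi$ is natural in $c\in LC$ and $\gamma$ is essentially surjective.
\end{proof}

Taking $\cR'=\cR^{\mathrm{fin}}$ in Theorem~\ref{thm:formula} gives Theorem B.

\begin{cor}\label{cor:finite}
If $W$ is finite, then for every $(C,\cW)$, $d$ and $c$ we have
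\[\Cone^W(\gamma c,\gamma d)\simeq\colim_{P\in(\cR^{\mathrm{fin}})^{\op}}\Map_{L(C^P)}(\Delta c,d_P).\]
In particular, suppose that the derived limits of $d_P$ exist for all finite resolutions, and that the canonical maps between them are equivalences. Then they compute $\lim^W\gamma d$.
\end{cor}

\begin{rmk}
Since $\pi_0$ preserves colimits, the set of homotopy classes of weighted cones in $LC$ is the colimit of the sets $\Hom_{\mathrm{Ho}(C^P)}(\Delta c,d_P)$. So a finite weighted limit in $LC$ of a diagram in $C$, when it exists, is determined by the classical homotopy categories of finite diagrams.
\end{rmk}

\subsection{Arbitrary weights}
Recall that $(C,\cW)$ is \emph{bounded at $c$} if $z_n\to z_\infty$ has a section in $\Fun(C,\cS)$ for some $n$.

\begin{thm}\label{thm:bounded}
If $(C,\cW)$ is bounded at $c$, then $\chi\colon\hCone^W(c,d)\to\Cone^W(\gamma c,\gamma d)$ is an equivalence for all $J$, $W$ and $d$. The converse holds if $C$ is small.
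\end{thm}

\begin{proof}
Consider the presheaf $\Phi=\colim_n\Map(-,z_n)$ on $\Fun(C,\cS)$, with its canonical map $\varepsilon\colon\Phi\to\Map(-,z_\infty)$. By Theorem~\ref{thm:formula}, the map $\chi$ is the value of $\varepsilon$ at the left Kan extension of $W$ along $d$. So it suffices to show that $\varepsilon$ is an equivalence.

We have $\Phi(z_m)\simeq\Phi_z(Z_m)$ by (S1). The two parts of Lemma~\ref{lem:zigzag} together show that $\Phi(z_m)\to\Phi(z_0)$ is an equivalence for every $m$. By the Yoneda lemma,
\[\Map(\Phi,\Phi)\simeq\lim\nolimits_m\Phi(z_m)\simeq\Phi(z_0).\]
Thus an endomorphism of $\Phi$ is determined by its effect on $\Phi(z_0)$.

A section of $z_n\to z_\infty$ gives a map $\sigma\colon\Map(-,z_\infty)\to\Phi$ with $\varepsilon\sigma\simeq\id$. The map $\varepsilon$ is an equivalence at $z_0\simeq h^c$, so $\sigma\varepsilon$ acts as the identity on $\Phi(z_0)$. Therefore $\sigma\varepsilon\simeq\id$, and $\varepsilon$ is an equivalence.

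Conversely, if $C$ is small, take $J=C$, $d=\id$ and $W=z_\infty$. If $\chi$ is an equivalence, then the identity of $z_\infty$ lifts to some $z_n$.
\end{proof}

\begin{ex}
If $\cW$ consists of the equivalences, then $z_0\simeq z_\infty$, and $(C,\cW)$ is bounded at every object. This is the setting of \cite[Theorem C]{Rov}.

More generally, suppose that there is a quasi-category $U$ over $C^{/c}$, consisting of weak equivalences $c'\to c$, such that the canonical map
\[\colim_{U^{\op}}\Map_C(c',-)\to\Map_{LC}(\gamma c,\gamma-)\]
is an equivalence. This is the case under a calculus of right fractions \cite[\S7.2]{Cis}. The spans $c\leftarrow c'\to y$ with left leg in $U$ form a quasi-category over $C$ that maps to $Z_1$, and its image under $\St$ is the displayed colimit. So $z_1\to z_\infty$ has a section.
\end{ex}

\subsection{Necessity of sequential compactness}

\begin{prop}\label{prop:counter}
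If $W$ is not sequentially compact, there are a small quasi-category $C$, a class $\cW$ satisfying two-out-of-six, and a diagram $d\colon J\to C$ such that $\holim^Wd$ exists uniformly but $\lim^W\gamma d$ does not exist.
\end{prop}

\begin{proof}
Choose a sequence $F_0\to F_1\to\cdots$ of functors with small values whose colimit is not preserved by $\Map(W,-)$. Put $\cP=\Fun(J,\cS)^{\op}$. Let $B\subset\cP$ be a small model of the full subcategory on the functors $h^j$ and $W$, and let $d\colon J\to B$ be the Yoneda embedding. The object $\ell:=W$ carries a cone $\lambda\colon\Delta\ell\to dp$ that is a limit cone in $\cP$.

\emph{The construction.} Let $T$ be the poset
\[b_0\leftarrow a_0\to b_1\leftarrow a_1\to b_2\leftarrow\cdots.\]
Define $f\colon T\to\cP$ by $f(b_n)=F_n$ and $f(a_n)=F_{n+1}$. The arrow $a_n\to b_n$ is sent to the transition map, and $a_n\to b_{n+1}$ is sent to the identity. Let $C$ be the relative join $T\star_{\cP}B$ \cite[\S5.2.3]{Ker}. It contains $T$ and $B$ as full subcategories, it has no maps from $B$ to $T$, and $\Map_C(t,b)\simeq\Map_{\cP}(ft,b)$.

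Let $\cW$ consist of all edges of $T$ and the equivalences of $B$. This class satisfies two-out-of-six. Let $C_N\subset C$ be the full subcategory on $B$ and $b_0,a_0,\dots,b_N$, and let $C'_N$ be the full subcategory on $B$ and $b_N$.

\emph{The finite stages.} We pass from $C_N$ to $C'_N$ by deleting $b_0,a_0,b_1,\dots,a_{N-1}$ in this order. Deleting $b_n$ leaves a coreflective subcategory, with counit $a_n\to b_n$. Deleting $a_n$ leaves a reflective subcategory, with unit $a_n\to b_{n+1}$; here we use that $f$ inverts this arrow. The adjoints preserve $\cW$, and the units and counits lie in $\cW$. The weak equivalences of $C'_N$ are equivalences. It follows that
\[(C'_N)^K\xrightarrow{\ \simeq\ }L(C_N^K)\]
for every simplicial set $K$. Moreover, $\lambda$ is a limit cone in $C'_N$. So for every resolution $P$ and every object $c$ of $C_N$, it induces an equivalence
\[\Map_{LC_N}(c,\ell)\simeq\Map_{L(C_N^P)}(\Delta c,d_P).\tag{$*$}\]

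\emph{Passing to $C$.} A zigzag starting in $T$ moves at most one step along $T$ with each arrow, and it cannot leave $B$ once it has entered it. So for fixed $c$ and $n$, the quasi-category $Z_n(c)$ is the same for $C$ as for $C_N$ when $N$ is large. By Corollary~\ref{cor:sections},
\[\Map_{L(C^K)}(\Delta c,e)\simeq\colim_N\Map_{L(C_N^K)}(\Delta c,e)\]
for every $e\colon K\to B$. Taking the colimit of $(*)$ over $N$, we see that the restriction of $\lambda$ exhibits $\ell$ as the derived limit of $d_P$ in $C$, for every $P$. Hence $\holim^Wd$ exists uniformly.

\emph{The localization.} The last formula for $K=\Delta[0]$ shows that $B\to LC$ is fully faithful, and that
\[\Map_{LC}(b_0,b)\simeq\colim_N\Map_{\Fun(J,\cS)}(b,F_N)\]
naturally in $b\in B$. Therefore the map $\Map_{LC}(b_0,\ell)\to\Cone^W(b_0,\gamma d)$ induced by $\gamma\lambda$ is
\[\colim_N\Map(W,F_N)\to\Map(W,\colim_NF_N).\]
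This is not an equivalence, so $\gamma\lambda$ is not a limit cone.

Finally, suppose that $\gamma d$ had a weighted limit. It would receive a map from $\ell$, and so would lie in $B$. It would then be a weighted limit in $B$, which forces $\gamma\lambda$ to be a limit cone. This is a contradiction.
\end{proof}

To replace $C$ by an ordinary category, we use two known facts.
\begin{enumerate}
\item[(a)] For a combinatorial model category $M$ and a small category $K$, the functor $L(M^K)\to(LM)^K$ is an equivalence \cite[Proposition 1.3.4.25]{HA}.
\item[(b)] If a full subcategory of a model category with functorial factorizations is closed under weak equivalences, then its localization embeds fully faithfully in that of the model category. Indeed, by \cite[\S\S6, 8]{DK} the mapping spaces of both are computed by zigzags $x\xleftarrow{\sim}x'\to y'\xleftarrow{\sim}y$.
\end{enumerate}

\begin{lem}\label{lem:ordinary}
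If $J$ is an ordinary category, then the quasi-category $C$ in Proposition~\ref{prop:counter} can be replaced by a large ordinary category.
\end{lem}

\begin{proof}
Let $M$ be the category of small simplicial sets over $C$ with the contravariant model structure, which presents presheaves on $C$. Let $\check C\subset M$ be the full subcategory of objects that correspond to representable presheaves. Apply (a) to $M$, and (b) to $\check C^K\subset M^K$ with the projective model structure. We obtain a functor $\check C\to C$ such that $\check C^K\to C^K$ is a localization for every small category $K$.

Let $\check\cW$ be the preimage of $\cW$; it satisfies two-out-of-six. Every morphism of $C^K$ lifts to $\check C^K$ up to equivalence, by essential surjectivity for $K\times[1]$. So $L(\check C^K)\simeq L(C^K)$ for all $K$, naturally in $K$. The diagram $d$ also lifts up to equivalence. Hence the derived limits over resolutions, and the weighted limit in the localization, are the same for $\check C$ as for $C$.
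\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{thm:positive} shows that (1) implies (2), and (2) clearly implies (3). By Proposition~\ref{prop:counter}, (3) implies (1). The last sentence follows from Lemma~\ref{lem:ordinary}.
\end{proof}

\appendix
\stepcounter{section}
\section*{Appendix: Resolutions by posets}

In this appendix we prove Proposition~\ref{prop:ample}. Write $X=\tJ$, and fix a cocartesian fibration $Y\to X$ with weakly contractible fibers. For a poset $P$ with a map to $Y$, we form $\St(P)$ in $\Fun(X,\cS)$. By (S3), $P$ is a resolution exactly when $\St(P)$ is terminal.

We glue posets by the Grothendieck construction, as in Thomason \cite{Tho}. Let $A$ be a finite poset, and let $a\mapsto P_a$ be a functor to posets with compatible maps $P_a\to Y$. Let $\int_AP$ be the poset of pairs $(a,q)$ with $q\in P_a$. Here $(a,q)\leq(a',q')$ if $a'\leq a$ and $q$ lies below the image of $q'$ in $P_a$.

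A chain $(a_0,q_0)\leq\dots\leq(a_n,q_n)$ determines a chain in $P_{a_0}$, and hence a simplex of $Y$. This defines a map $\int_AP\to Y$ that extends the given maps on the fibers. The projection $\int_AP\to A^{\op}$ is a cartesian fibration, and its cartesian edges are sent to degenerate edges of $Y$. So for $G\colon X\to\cS$, the limit of $G$ over $\int_AP$ is $\lim_{a\in A^{\op}}\lim_{P_a}G$. By (S1),
\[\St\Big(\int_AP\Big)\simeq\colim_{a\in A}\St(P_a).\tag{$\dagger$}\]

By a \emph{cell attachment} in $\Fun(X,\cS)$ we mean a pushout of a map $h^x\times S^{m-1}\to h^x$, where $m\geq0$.

\begin{lem}\label{lem:cell}
Let $P$ be a poset with a map $v\colon P\to Y$. Every cell attachment to $\St(P)$ is induced by an inclusion of posets $P\subset P'$ over $Y$ with finitely many new elements.
\end{lem}

\begin{proof}
By (S1), the attaching map is a map $\alpha\colon S^{m-1}\to|P\times_XX^{/x}|$. By (S4) it is represented by a map from a finite poset $S=\Sd^k\partial\Delta[m]$. This amounts to a monotone map $g\colon S\to P$ and a homotopy $S\times[1]\to X$ from the image of $g$ to the constant map at $x$.

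Since $Y\to X$ is cocartesian, the homotopy lifts to a map $S\times[1]\to Y$ that starts at $vg$ and ends in the fiber $Y_x$. This fiber is weakly contractible. So after increasing $k$, the end of the homotopy extends to a map from $D=\Sd^k\Delta[m]$ to $Y_x$. We obtain a diagram of posets over $Y$,
\[P\xleftarrow{\ g\ }S\xrightarrow{\ 0\ }S\times[1]\xleftarrow{\ 1\ }S\longrightarrow D.\]
Let $P'$ be its Grothendieck construction.

The second arrow is initial, so $\St$ inverts it. The last arrow is sent to $h^x\times S^{m-1}\to h^x$. The resulting map $h^x\times S^{m-1}\to\St(P)$ is the one classified by $\alpha$. The claim now follows from $(\dagger)$.
\end{proof}

\begin{lem}\label{lem:extend}
Every poset $P$ over $Y$ is contained in a resolution over $Y$. If $P$ and $W$ are finite, this resolution can be chosen finite.
\end{lem}

\begin{proof}
By the small object argument, the map from $\St(P)$ to the terminal functor is a small transfinite composite of cell attachments. Realize these one at a time by Lemma~\ref{lem:cell}. At limit stages take unions, which $\St$ preserves. This gives the first claim.

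Now let $P$ and $W$ be finite. Under the equivalence $\Fun(X,\cS)\simeq\Fun(J,\cS)_{/W}$, the terminal functor corresponds to $W$. So both it and $\St(P)$ lie in the closure of the functors $h^x$ under finite colimits. It suffices to show that every map between two such functors is \emph{cellular}, that is, a finite composite of cell attachments.

Cellular maps are closed under composites and pushouts. They are also closed under codiagonals, since the codiagonal of $S^{m-1}\to\ast$ is $S^m\to\ast$. If $f$ and $gf$ are cellular, then so is $g$, because it is a pushout of $gf$ followed by a pushout of the codiagonal of $f$.

Consider the functors $F$ for which $\varnothing\to F$ is cellular. By the previous paragraph every map between them is cellular, so they are closed under pushouts. They include $\varnothing$ and the functors $h^x$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ample}]
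By (S4), it suffices to connect every functor $a\mapsto P_a$ from a finite poset $A$ to $\cR_{/Y}$ with a constant functor, by a zigzag of natural transformations. By Lemma~\ref{lem:extend}, the poset $\int_AP$ is contained in a resolution $P'$ over $Y$. We have maps over $Y$
\[P_a\longleftarrow\int_{A_{/a}}P\longrightarrow P',\]
natural in $a$, where the first map sends $(a',q)$ to the image of $q$ in $P_a$. The middle term is a resolution by $(\dagger)$, since $A_{/a}$ has a terminal object. This is the required zigzag.

If $W$ and all the $P_a$ are finite, then all these posets can be taken finite. So the same argument applies to $\cR^{\mathrm{fin}}_{/Y}$.
\end{proof}

\end{document}
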